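\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LL}{\mathring{\mathbb{L}}^\vee}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Sym}{Sym}

\title{Period Integrals and Analytic Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
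The holonomic rank conjecture, proved by Huang, Lian and Zhu using the Riemann-Hilbert correspondence, computes the local solutions of the tautological system of a projective homogeneous space at every point. We give a short proof based on Taylor expansion and Cartan's Theorem B, with no D-module theory. Together with Serre duality, the same argument gives the rank formula for a projective manifold with a group action, and removes the assumptions of finitely many orbits and regular singularities. We also obtain the direct image formulas for the system by a short computation in the Weyl algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $X$ be a smooth projective variety of dimension $n$ over a field $k$ of characteristic zero, acted on by a connected algebraic group $G$. Assume that $\cL=\omega_X^{-1}$ is very ample, and give it the natural $G$-linearization. Put $V=\Gamma(X,\cL)^\vee$ and $r=\dim V$. Let $\hat X\subset V$ be the cone over $X$, and $I\subset k[V]$ its ideal. For $b\in V^\vee$ we write $f_b$ for the corresponding section of $\cL$, $Y_b$ for its zero locus, and $U_b=X-Y_b$. A homogeneous polynomial $p\in k[V]=\Sym V^\vee$ of degree $l$ defines a section $f_p$ of $\cL^l$, which is zero exactly when $p\in I$. It also defines a constant coefficient operator $p(\partial)$ on $V^\vee$, with $b\in V^\vee$ giving the directional derivative $\partial_b$.

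The group $\hat G=G\times\Gm$ acts on $V$, the second factor by scaling, and dually on $V^\vee$. Write $\hat\fg=\fg\oplus ke$ for its Lie algebra. Groups act on functions by $(gh)(y)=h(g^{-1}y)$, and we differentiate this action to turn Lie algebra elements into vector fields. The field on $V^\vee$ attached to $\xi\in\hat\fg$ is denoted by $Z(\xi)$, so that $E=Z(e)$ is the Euler field. On other varieties we denote it simply by $\xi$. Given a character $\beta:\hat\fg\to k$, the \emph{tautological system} of \cite{LSY}\cite{LY} is
\[
\tau=D/\big(DJ+D(Z(\xi)+\beta(\xi),\ \xi\in\hat\fg)\big),\qquad J=\{p(\partial)\mid p\in I\},
\]
where $D$ is the Weyl algebra of $V^\vee$. When $k=\C$, let
\[
\cS_a=\Hom_D(\tau,\cO^{an}_{V^\vee,a})
\]
be the space of holomorphic germs at $a\in V^\vee$ killed by these operators. Its dimension is the \emph{solution rank} at $a$.

The interest of $\tau$ comes from the Calabi-Yau hypersurfaces $Y_b$. Since $f_b$ is an anticanonical section, $1/f_b$ is an $n$-form on $U_b$. By \cite{LSY}\cite{LY}, its periods solve $\tau$ for the character $\beta_0$ given by $\beta_0(\fg)=0$ and $\beta_0(e)=1$. One would like to know whether there are other solutions. For homogeneous $X$, the holonomic rank conjecture of Bloch, Huang, Lian, Srinivas and Yau \cite{BHLSY} says that $\dim\cS_a=\dim H_n(U_a)$ for all $a$. They proved it when the maps $\fg\otimes\Gamma(X,\cL^l)\to\Gamma(X,T_X\otimes\cL^l)$, $l\ge0$, are onto. The general case is due to Huang, Lian and Zhu.

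\begin{thm}[{\cite[Theorem 1.4, Corollary 2.7]{HLZ}}]\label{main}
Let $k=\C$ and $\beta=\beta_0$, and suppose that $G$ acts transitively on $X$. Then for every $a\in V^\vee$, the cycle-to-period map
\[
H_n(X-Y_a,\C)\to\cS_a,\qquad \gamma\mapsto\Big(b\mapsto\int_\gamma\frac1{f_b}\Big),
\]
is an isomorphism.
\end{thm}

The proof in \cite{HLZ} first writes $\tau$ as a direct image of a D-module. It then uses the Riemann-Hilbert correspondence, its compatibility with a non-proper direct image, and the bound on the perverse cohomology of an affine morphism. G\"orlach, Reichelt, Sevenheck, Steiner and Walther \cite{GRSSW} later solved the rank problem for all very ample equivariant line bundles on a homogeneous space, using Fourier-Laplace transforms and mixed Hodge modules. See \cite{GRSW} for a derived version of their construction.

In this paper, we prove Theorem \ref{main} by working at the single point $a$. The Taylor coefficients of a solution are the moments of a linear functional on $n$-forms on $U_a$, and the series converges exactly when the functional is continuous. The equations coming from $\fg$ say that the functional kills exact forms. Since $U_a$ is Stein, it is then integration over a cycle. The one substantial result we quote for this is Cartan's Theorem B. We do not need to know that $\tau$ is holonomic or regular, and we use neither resolution of singularities nor the algebraic de Rham theorem.

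The method also gives the general rank formula. If a group with Lie algebra $\mathfrak h$ acts on a smooth variety $W$, and $\chi$ is a character of $\mathfrak h$, put
\[
D_{W,\chi}=D_W/D_W(\xi+\chi(\xi),\ \xi\in\mathfrak h).
\]
For $W=X$ we take $\mathfrak h=\fg$. As usual, $\Sol(M)=R\mathcal{H}om_{D^{an}_W}(M^{an},\cO^{an}_W)$.

\begin{thm}\label{general}
Let $k=\C$ and $\beta(e)=1$. For any action of $G$ on $X$ and every $a\in V^\vee$, there is a canonical isomorphism
\[
\cS_a\simeq H^n_c\big(U_a,\Sol(D_{X,\beta})|_{U_a}\big).
\]
\end{thm}

This is \cite[Corollary 1.8]{HLZ}, where it is assumed that $G$ has finitely many orbits and that the character D-module of $\beta$ is regular singular. Neither assumption is needed here, although without the first the two spaces may be infinite dimensional.

Our rank formulas do not depend on the description of $\tau$ as a direct image, but that description has a short proof too. Let $\LL$ be the total space of $\cL$ with the zero section removed, let $U=\{(b,x)\in V^\vee\times X\mid f_b(x)\ne0\}$, and consider
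\[
\pi^\vee:U\to V^\vee,\quad (b,x)\mapsto b,\qquad\qquad ev:U\to\LL,\quad (b,x)\mapsto f_b(x).
\]
We let $\hat G$ act on $\LL$ so that $ev$ is equivariant. Then $e$ gives the Euler field $\theta$ along the fibers.

\begin{thm}[{cf. \cite[Theorems 1.7 and 1.9]{HLZ}}]\label{direct}
If $\beta(e)\notin\Z_{\le0}$, then canonically
\[
\tau\simeq H^0\pi^\vee_+\big(ev^!D_{\LL,\beta-\beta_0}[1-r]\big).
\]
In particular, if $\beta(e)=1$, then $\tau\simeq H^0\pi^\vee_+\big((\cO_{V^\vee}\boxtimes D_{X,\beta})|_U\big)$.
\end{thm}

The shift by $\beta_0$ corrects a normalization in \cite[Theorem 1.9]{HLZ}; see Remark \ref{shift}.

Several of the ideas below have earlier sources. Applying a functional to the kernel $1/f_b$ is the Fantappi\`e transform, whose duality theory is due to Martineau and Aizenberg; see \cite{Martineau}\cite{APS}. Henkin and Polyakov \cite[Theorem 2]{HP} use it to match functionals on a projective subvariety with solutions of the equations $p(\partial)u=0$. Theirs is the closest result we know to Theorem \ref{functionals}, though no group appears in it. We need only germs, for which the duality is an elementary estimate. Formal solutions of $\tau$ were identified with the dual of a space of Lie algebra coinvariants in \cite[Theorem 2.9]{BHLSY}. The dictionary between derivatives and pole orders goes back to Dwork and Katz \cite{Katz} and is the content of \cite[Lemma 2.6]{HLZ}. Our Lemma \ref{formal} is a pointwise dual form of that lemma, and Lemma \ref{ann} extends its argument to general $\beta(e)$. None of these results is assumed. The new step is to pair convergent solutions with holomorphic forms on $U_a$, and it is this step that replaces the Riemann-Hilbert correspondence.

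Here is the plan of the paper. In \S\ref{local} we describe $\cS_a$ by analytic functionals, and in \S\ref{homog} we deduce Theorem \ref{main}. Theorem \ref{general} is proved in \S\ref{arbitrary}. In \S\ref{formula} we prove Theorem \ref{direct}, without the Fourier transforms and vanishing lemmas of \cite[\S\S3--5]{HLZ}. Appendix \ref{stein} states the facts on Stein manifolds that we use. We do not revisit the general type analogues or the rank 1 points studied in \cite{HLZ}.

\section{Local solutions of $\tau$}\label{local}

In this section $k=\C$ and $\beta(e)=1$, and the action of $G$ is arbitrary. For $a=0$, the set $U_a$ is empty and $E+1$ kills no nonzero germ at $a$, so Theorems \ref{main} and \ref{general} hold trivially. From now on we fix $a\ne0$.

Choose a basis $b_1,\dots,b_r$ of $V^\vee$. The functions $x_i=f_{b_i}/f_a$ embed $U_a$ in $\C^r=V$ as the smooth closed subvariety $\hat X\cap\{a=1\}$. Let $\Omega^n(U_a)$ be the space of holomorphic $n$-forms on $U_a$, with the topology of uniform convergence on compact sets. Its elements are the forms $g/f_a$ with $g$ holomorphic. The subspace $\Omega^n_\alg(U_a)$ of algebraic forms is spanned by the forms $x^\alpha/f_a$, $\alpha\in\Z^r_{\ge0}$, and is dense by Corollary \ref{B}(i).

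Write $b=a+\sum t_ib_i$, so that $f_b=f_a\cdot(1+\sum t_ix_i)$. Given a linear functional $\mu$ on $\Omega^n_\alg(U_a)$, we expand $1/f_b$ as a geometric series and apply $\mu$ to each coefficient. This gives a formal power series at $a$,
\begin{equation}\label{series}
u_\mu=\sum_\alpha(-1)^{|\alpha|}\,\frac{|\alpha|!}{\alpha!}\;\mu\Big(\frac{x^\alpha}{f_a}\Big)\,t^\alpha .
\end{equation}

\begin{thm}\label{functionals}
The map $\mu\mapsto u_\mu$ is an isomorphism onto $\cS_a$ from the space of continuous linear functionals $\mu$ on $\Omega^n(U_a)$ such that
\[
\mu\circ\Lie_\xi=\beta(\xi)\mu\qquad\text{for all }\xi\in\fg.
\]
\end{thm}

The proof starts from three identities for $1/f_b$, in which $D$ acts on the variable $b$ and the Lie derivative acts along $X$. For $p$ homogeneous of degree $l$ and $\xi\in\fg$, we have
\begin{equation}\label{identities}
p(\partial)\frac1{f_b}=(-1)^l\,l!\,\frac{f_p}{f_b^{\,l+1}},\qquad
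(E+1)\frac1{f_b}=0,\qquad
Z(\xi)\frac1{f_b}=-\Lie_\xi\frac1{f_b}.
\end{equation}
The first two hold because $f_b$ is linear in $b$. The third is the infinitesimal form of the invariance of $1/f_b$ under the diagonal action of $G$ on $V^\vee\times X$.

\begin{lem}\label{formal}
The map $\mu\mapsto u_\mu$ is a bijection from the linear functionals on $\Omega^n_\alg(U_a)$ to the formal power series at $a$ killed by $J$ and $E+1$. It satisfies $Z(\xi)u_\mu=-u_{\mu\circ\Lie_\xi}$ for $\xi\in\fg$.
\end{lem}

\begin{proof}
Applying $\mu$ to coefficients commutes with the action of $D$. So \eqref{identities} shows that $J$ and $E+1$ kill $u_\mu$, and gives the formula for $Z(\xi)u_\mu$. The map is injective because the forms $x^\alpha/f_a$ span $\Omega^n_\alg(U_a)$.

Conversely, let $u$ be killed by $J$ and $E+1$. The space $\Omega^n_\alg(U_a)$ is the increasing union over $l$ of the spaces of forms $f_p/f_a^{l+1}$ with $p$ homogeneous of degree $l$. Put
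\begin{equation}\label{inverse}
\mu\Big(\frac{f_p}{f_a^{\,l+1}}\Big)=\frac{(-1)^l}{l!}\,(p(\partial)u)(a).
\end{equation}
For fixed $l$ this is well defined and linear, since $Ju=0$. Passing from $l$ to $l+1$ replaces $p$ by $ap$. At the point $a$ the Euler field equals $\partial_a$, and $Ep(\partial)=p(\partial)(E-l)$. Hence
\[
(\partial_a\,p(\partial)u)(a)=(E\,p(\partial)u)(a)=-(l+1)\,(p(\partial)u)(a),
\]
so the right side of \eqref{inverse} does not change. Thus $\mu$ is well defined. By the first identity in \eqref{identities}, $u_\mu$ and $u$ have the same derivatives at $a$, and so they are equal.
\end{proof}

\begin{lem}\label{convergence}
The series $u_\mu$ converges near $a$ if and only if $\mu$ extends continuously to $\Omega^n(U_a)$.
\end{lem}

\begin{proof}
Since $1\le|\alpha|!/\alpha!\le r^{|\alpha|}$, the series \eqref{series} converges near $t=0$ if and only if there are $C,R>0$ such that
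\begin{equation}\label{growth}
|\mu(x^\alpha/f_a)|\le CR^{|\alpha|}\qquad\text{for all }\alpha.
\end{equation}
A continuous functional satisfies $|\mu(g/f_a)|\le C\sup_K|g|$ for some compact set $K\subset U_a$, and this implies \eqref{growth}.

Conversely, assume \eqref{growth}. By Cauchy's inequalities on the polydisc of radius $2R$,
\[
\sum g_\alpha x^\alpha\mapsto\sum g_\alpha\,\mu(x^\alpha/f_a)
\]
is a continuous functional on the space $\cO(\C^r)$ of entire functions. If $q$ is a polynomial vanishing on $U_a$, this functional kills $qg$ for all polynomials $g$, hence for all entire $g$. By Corollary \ref{B}(i) it descends to a continuous functional on $\cO(U_a)$. Under $g\mapsto g/f_a$, this is the required extension of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{functionals}]
By the two lemmas and the density of $\Omega^n_\alg(U_a)$, the map $\mu\mapsto u_\mu$ identifies the continuous functionals on $\Omega^n(U_a)$ with the holomorphic germs at $a$ killed by $J$ and $E+1$. For $\xi\in\fg$, the germ $(Z(\xi)+\beta(\xi))u_\mu$ corresponds to the continuous functional $\beta(\xi)\mu-\mu\circ\Lie_\xi$. So one is zero if and only if the other is.
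\end{proof}

\section{Homogeneous spaces}\label{homog}

We now take $\beta=\beta_0$ and assume that $G$ acts transitively on $X$.

\begin{proof}[Proof of Theorem \ref{main}]
The fields $\xi\in\fg$ span every tangent space of $X$. So the contraction map
\[
\fg\otimes\Omega^n\to\Omega^{n-1},\qquad \xi\otimes\omega\mapsto i_\xi\omega,
\]
is a surjection of holomorphic vector bundles. By Theorem \ref{cartan} it is surjective on sections over $U_a$. Since $\Lie_\xi\omega=d\,i_\xi\omega$ for a holomorphic $n$-form $\omega$, we get
\[
\sum_{\xi\in\fg}\Lie_\xi\Omega^n(U_a)=d\,\Omega^{n-1}(U_a).
\]
Theorem \ref{functionals} therefore identifies $\cS_a$ with the continuous functionals on $\Omega^n(U_a)$ that kill exact forms. By Corollary \ref{B}(ii), any functional that kills exact forms equals $\int_\gamma$ for a unique $\gamma\in H_n(U_a,\C)$. Conversely, each $\int_\gamma$ is continuous and kills exact forms. Finally, for $b$ near $a$ the geometric series for $1/f_b$ converges uniformly on a cycle representing $\gamma$. Hence $\mu=\int_\gamma$ gives $u_\mu(b)=\int_\gamma1/f_b$.
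\end{proof}

\begin{rmk}
The same argument with algebraic forms, using Lemma \ref{formal} alone, shows that the \emph{formal} solutions at $a$ are dual to the algebraic de Rham cohomology $H^n_{dR}(U_a)$. Grothendieck's comparison theorem \cite{Grothendieck} identifies this group with $H^n(U_a,\C)$. If we quote it, we can omit Lemma \ref{convergence}, and we find that every formal solution is a period. This shows where regularity would enter: it concerns the convergence of formal solutions, which Theorem \ref{main} does not require.
\end{rmk}

\section{Arbitrary $G$-varieties}\label{arbitrary}

We return to an arbitrary action, with $k=\C$ and $\beta(e)=1$. The general rank formula is the translation of Theorem \ref{functionals} under Serre duality.

\begin{proof}[Proof of Theorem \ref{general}]
Let $\xi_1,\dots,\xi_m$ be a basis of $\fg$. The variety $U_a$ is smooth and affine, so its ring of differential operators is noetherian. Hence the defining presentation of $D_{X,\beta}|_{U_a}$ extends to a resolution by free modules of finite rank. Since analytification is exact, $\Sol(D_{X,\beta})|_{U_a}$ is represented by a complex
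\[
\cK^0=\cO^{an}\xrightarrow{\ (\xi_j+\beta(\xi_j))_j\ }\cK^1=(\cO^{an})^m\longrightarrow\cK^2\longrightarrow\cdots
\]
whose terms are finite sums of copies of $\cO^{an}$. By Theorem \ref{serre}, $H^q_c(U_a,\cK^p)=0$ for $q\ne n$. So the hypercohomology spectral sequence has a single row, and
\begin{equation}\label{kernel}
H^n_c(U_a,\cK^\bullet)=\{\varphi\in H^n_c(U_a,\cO^{an})\mid(\xi+\beta(\xi))\varphi=0\text{ for all }\xi\in\fg\}.
\end{equation}

Represent a class in $H^n_c(U_a,\cO^{an})$ by a compactly supported $(0,n)$-form $\varphi$. A holomorphic field $\xi$ acts on the class through $\Lie_\xi$, which preserves type and commutes with $\bar\partial$. For $\omega\in\Omega^n(U_a)$, Stokes' theorem gives $\int\Lie_\xi(\varphi\wedge\omega)=0$, and hence
\[
\int(\Lie_\xi+\beta(\xi))\varphi\wedge\omega=\int\varphi\wedge(\beta(\xi)-\Lie_\xi)\omega .
\]
Thus Theorem \ref{serre} identifies \eqref{kernel} with the continuous functionals $\mu$ on $\Omega^n(U_a)$ satisfying $\mu\circ\Lie_\xi=\beta(\xi)\mu$ for all $\xi\in\fg$. By Theorem \ref{functionals}, this space is $\cS_a$.
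\end{proof}

\section{A direct image formula for $\tau$}\label{formula}

In this section we prove Theorem \ref{direct}. The field $k$ is again arbitrary of characteristic zero, and $s=\beta(e)\notin\Z_{\le0}$. We first treat the equations $J$ and $E+s$, and then impose those coming from $\fg$.

Let $b_i$ be a basis of $V^\vee$, let $a_i$ be the dual coordinates, and let $f=\sum a_i\otimes f_{b_i}$ be the universal section. The variety $U$ is affine, and $k[U]$ is the degree zero part of $(k[V^\vee]\otimes k[V]/I)[f^{-1}]$ for the grading of the second factor. So $k[U]$ is spanned over $k[V^\vee]$ by the functions $f_p/f^l$ with $l=\deg p$. Let $k[U]f^{-s}$ be the free $k[U]$-module on a symbol $f^{-s}$. It is a $D$-module by the Leibniz rule and the formula $\partial_bf^{-s}=-s(f_b/f)f^{-s}$.

\begin{lem}\label{ann}
The map $P\mapsto Pf^{-s}$ induces an isomorphism
\[
D/(DJ+D(E+s))\simeq k[U]f^{-s}.
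\]
\end{lem}

\begin{proof}
We have $(E+s)f^{-s}=0$, and for $p$ homogeneous of degree $l$,
\[
p(\partial)f^{-s}=c_l\,(f_p/f^l)f^{-s},\qquad c_l=(-s)(-s-1)\cdots(-s-l+1)\ne0.
\]
So the map is well defined and onto. Since $l+s\ne0$, the relation
\[
p(\partial)(E+s)=(l+s)\,p(\partial)+\sum a_i\,\partial_{b_i}p(\partial)
\]
allows us to raise the degree of $p$ by one modulo $D(E+s)$. Hence every operator is congruent to some $P=\sum q_j\,p_j(\partial)$, where the $q_j\in k[V^\vee]$ are linearly independent and the $p_j$ are homogeneous of a common degree. If $Pf^{-s}=0$, then $\sum q_j\otimes f_{p_j}$ vanishes on the dense open set $U\subset V^\vee\times X$. So every $f_{p_j}$ is zero, and $P\in DJ$.
\end{proof}

We now spell out the functors in Theorem \ref{direct}; see \cite[VI]{Borel}. The map $ev$ is smooth of relative dimension $r-1$, so $ev^![1-r]$ is the ordinary pullback $ev^*$. Let $D_{U/V^\vee}$ be the ring of differential operators along the fibers of $\pi^\vee$. Since $U$ is affine and open in a product, for a $D_U$-module $\cN$ we have, on global sections,
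\[
H^0\pi^\vee_+\cN=\omega_{U/V^\vee}\otimes_{D_{U/V^\vee}}\cN .
\]
Here $\omega\otimes v\nu=-\Lie_v\omega\otimes\nu$ for a field $v$ along the fibers, and vector fields on $V^\vee$ act by the Leibniz rule. In particular, the functor $F=H^0\pi^\vee_+ev^*$ is right exact. Put
\[
Q=D_{\LL}/D_{\LL}(\theta+s-1),\qquad \delta=1\otimes[1]\in ev^*Q,\qquad \eta=f^{-1}\otimes\delta\in F(Q).
\]

\begin{lem}\label{free}
The map $gf^{-s}\mapsto gf^{-1}\otimes\delta$ is an isomorphism of $D$-modules $k[U]f^{-s}\to F(Q)$.
\end{lem}

\begin{proof}
Choose local coordinates $w_i$ on $X$ and a local trivialization of $\cL$ with fiber coordinate $z$. Then $\theta=z\partial_z$, and $ev$ is given by $z=f$. The classes $[\partial_w^\alpha]$ form an $\cO$-basis of $Q$, and $\theta$ acts on each of them by $1-s$. For such a class $\nu$, the chain rule gives
\[
\partial_{w_i}(1\otimes\nu)=1\otimes\partial_{w_i}\nu+(1-s)\frac{\partial_{w_i}f}{f}\otimes\nu,
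\qquad
\partial_b(1\otimes\nu)=(1-s)\frac{f_b}{f}\otimes\nu .
\]
By the first formula, $\partial_w^\alpha\delta$ equals $1\otimes[\partial_w^\alpha]$ plus terms of lower order. So $ev^*Q$ is free over $D_{U/V^\vee}$ with generator $\delta$. Since $f^{-1}$ trivializes $\omega_{U/V^\vee}$, our map is bijective. By the second formula,
\[
\partial_b(gf^{-1}\otimes\delta)=\Big(\partial_bg-s\,g\,\frac{f_b}{f}\Big)f^{-1}\otimes\delta,
\]
so it is $D$-linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
By the two lemmas, $F(Q)=D\eta$, and the annihilator of $\eta$ is $DJ+D(E+s)$. For $\xi\in\fg$, the field $\xi$ on $\LL$ commutes with $\theta$. So right multiplication by $\xi+\beta(\xi)$ is an endomorphism $\rho_\xi$ of $Q$, and
\[
D_{\LL,\beta-\beta_0}=Q\Big/\sum_{\xi\in\fg}\rho_\xi Q .
\]
Write $\xi_X$ for the field on $X$. Since $ev$ is equivariant, $ev^*\rho_\xi$ sends $\delta$ to $(Z(\xi)+\xi_X+\beta(\xi))\delta$. The last identity in \eqref{identities} holds over $k$, and gives
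\[
f^{-1}\otimes\xi_X\delta=-\Lie_\xi f^{-1}\otimes\delta=(Z(\xi)f^{-1})\otimes\delta .
\]
Therefore $F(\rho_\xi)\eta=(Z(\xi)+\beta(\xi))\eta$. As $F$ is right exact and each $F(\rho_\xi)$ is $D$-linear, we conclude that
\[
F(D_{\LL,\beta-\beta_0})=D\eta\Big/\sum_{\xi\in\fg}D(Z(\xi)+\beta(\xi))\eta\simeq\tau .
\]

Now let $s=1$, and let $pr:\LL\to X$ be the projection. Then $Q=pr^*D_X$, and $\rho_\xi$ is the pullback of right multiplication by $\xi_X+\beta(\xi)$. So $D_{\LL,\beta-\beta_0}=pr^*D_{X,\beta}$. Since $pr\circ ev$ is the projection $U\to X$, the pullback of this module by $ev$ is $(\cO_{V^\vee}\boxtimes D_{X,\beta})|_U$.
\end{proof}

\begin{rmk}\label{shift}
In \cite[Theorem 1.9]{HLZ} the subscript is $\beta$ rather than $\beta-\beta_0$. With the definition of $D_{W,\chi}$ used here and in \cite[Lemma A.6]{HLZ}, the shift is necessary. Take $X=\bP^1$, $G=SL_2$ and $\beta=\beta_0$. Then $G$ is transitive on $\LL$, so $\theta\in D_{\LL}\fg$ and $D_{\LL,\beta_0}=0$, whereas $\tau\ne0$ by Theorem \ref{main}. With the shift, the case $\beta(e)=1$ becomes \cite[Theorem 1.7]{HLZ}, as intended in \cite[Remark 5.1]{HLZ}.
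\end{rmk}

\appendix

\section{Theory of Stein manifolds}\label{stein}

We collect here the classical results used above. Let $W\subset\C^r$ be a smooth closed algebraic subvariety of dimension $n$, viewed as a complex manifold. Both $W$ and $\C^r$ are Stein. Like any algebraic variety, $W$ has finite dimensional homology. All sheaves in this appendix are analytic.

\begin{thm}[Cartan's Theorem B \cite{Cartan}]\label{cartan}
A coherent sheaf on a Stein manifold has no cohomology in positive degrees. In particular, taking global sections is exact on coherent sheaves.
\end{thm}

\begin{cor}\label{B}
\textup{(i)} If $q_1,\dots,q_m$ generate the polynomial ideal of $W$, then restriction gives an isomorphism of Fr\'echet spaces
\[
\cO(\C^r)\Big/\sum q_j\,\cO(\C^r)\simeq\cO(W).
\]
In particular, polynomials are dense in $\cO(W)$.

\textup{(ii) (Serre \cite{Serre53})} Integration is a perfect pairing of finite dimensional spaces
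\[
H_n(W,\C)\times\big(\Omega^n(W)/d\,\Omega^{n-1}(W)\big)\to\C .
\]
\end{cor}

\begin{proof}
(i) At each point of $W$, some $r-n$ of the $q_j$ have independent differentials. So the $q_j$ generate the analytic ideal sheaf of $W$, and $\cO_{\C^r}^m\to\cO_{\C^r}\to\cO_W\to0$ is exact. Take global sections and apply the open mapping theorem.

(ii) By the Poincar\'e lemma and Theorem \ref{cartan}, the holomorphic de Rham complex is an acyclic resolution of the constant sheaf $\C$. So its inclusion in the smooth de Rham complex is a quasi-isomorphism on global sections. Now apply de Rham's theorem.
\end{proof}

The last result is used only in \S\ref{arbitrary}.

\begin{thm}[Serre duality \cite{Serre55}]\label{serre}
We have $H^q_c(W,\cO)=0$ for $q\ne n$. The map sending a smooth compactly supported $(0,n)$-form $\varphi$ to the functional $\omega\mapsto\int_W\varphi\wedge\omega$ induces an isomorphism from $H^n_c(W,\cO)$ to the space of continuous linear functionals on $\Omega^n(W)$.
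\end{thm}

\end{document}
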